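\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newtheorem*{assumptionstar}{Assumption 3*}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,2,p}}
\newcommand{\Wloc}{W^{1,2,p}_{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

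\begin{document}

\title{\scshape Parabolic obstacle problems with kinked obstacles:\\
a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Durandard and Strulovici states that a fully nonlinear parabolic
obstacle problem is solvable in $\Wloc$ if the obstacle is the supremum of a
bounded family in $\W$. We show that this statement is false, already for the
heat equation. It becomes true if the members of the family satisfy a common
one-sided bound in $L^p$, as finite families always do. We prove the corrected
theorem with one penalized equation and one passage to the limit. Under the
original hypotheses, we prove that there is still a viscosity solution with a
H\"older continuous space gradient.
\end{abstract}

\section{Introduction}

Let $\X\subset\R^d$ be bounded and open, let $0<T<\infty$, and set
$\Y=[0,T)\times\X$. This paper concerns the obstacle problem
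\begin{equation}\label{eq:obstacle}
\begin{cases}
\max\{u_t+F(t,x,u,u_x,u_{xx}),\ g-u\}=0 &\text{on }\Y,\\
u=b &\text{on }\partial\Y,
\end{cases}
\end{equation}
where $\partial\Y=\bar\Y\setminus\Y$, and $F$ is uniformly elliptic but possibly
discontinuous in $(t,x)$. The obstacle has the form $g=\sup_{a\in A}g^a$. In
optimal stopping, this is the payoff of an agent who selects an action $a$ upon
stopping, and it typically has kinks where the best action changes.

Theorem~1 of \citet{DS}, henceforth DS,\footnote{Numbering refers to the arXiv
version of DS that includes the application to robust investment.} asserts that
\eqref{eq:obstacle} has a solution in $\Wloc(\Y)\cap\cC^0(\bar\Y)$, for $p>d+2$,
under Assumptions \ref{a:domain}--\ref{a:growth} below. It also asserts an
interior estimate in which the obstacle enters only through
$\sup_a\|g^a\|_{\W(\Y)}$, and uniqueness under Assumption~\ref{a:monotone}.

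\emph{That theorem cannot be proved as stated: its existence claim and its
estimate are both false} (Proposition~\ref{prop:counter}). The reason is that a
supremum of $L^p$-norms does not control the $L^p$-norm of a supremum. Our main
result, Theorem~\ref{thm:main}, proves all three assertions once the supremum is
moved inside the norm, and in fact under a weaker, one-sided condition. The
hypotheses on the operator, the domain, and the boundary data are those of DS.
Theorem~\ref{thm:holder} then returns to the original hypotheses. It shows that
existence and uniqueness hold for viscosity solutions, and that the estimate
holds with $\W$ replaced by the H\"older space into which $\W$ embeds. The smooth
pasting conclusion of DS therefore stands.

The argument of DS treats one obstacle by penalization and adds further
obstacles by induction, taking a limit at each stage. It identifies the
derivatives of the solution on the contact set, and then takes two more limits,
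one in the index set and one along uniformly Lipschitz approximations of the
domain. It also uses a comparison principle for viscosity solutions. Our proof
needs none of this structure. We penalize against the whole obstacle $g$, which
is never differentiated, and we make the penalty large enough to absorb all
lower-order terms of $F$. The maximum principle then places the penalized
solution above every $g^a$, with no monotonicity condition on $F$. A single limit
removes the penalty and exhausts the domain. The results we quote all concern
Sobolev spaces or equations without obstacle.

Several ingredients have a long history. Bounded penalties go back to
\citet{LS}. \citet{BLOP} used them for nondivergence problems with one Sobolev
obstacle, and our penalty is a variant of theirs. One-sided bounds on second
derivatives of the obstacle are classical for linear operators
\citep[Chapter~1]{Friedman}. From DS we take the ideas of solving the penalized
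equation by the theorem of \citet{Krylov17} and of using extremal equations as
barriers. Lemma~\ref{lem:limit} is a form of a standard stability argument; see
\citet[Theorem~6.1]{CKS} and \citet[Section~4.2]{Krylov18}. The proof of
Theorem~\ref{thm:holder} uses Campanato iteration in the manner of
\citet{Caffarelli}. The closest result to it that we know is that of
\citet{Tateyama}, who obtains viscosity solutions for continuous obstacles, and
H\"older continuous gradients for $\cC^{1,\beta}$ obstacles.

\subsection{Outline of the Paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} lists the
assumptions and results. The counterexample is in Section~\ref{sec:counter}.
Section~\ref{sec:proof} contains the entire proof of Theorem~\ref{thm:main}.
Theorem~\ref{thm:holder} is derived from it in Section~\ref{sec:holder}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

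\begin{itemize}
\item Throughout, $p\in(d+2,\infty)$ and $\alpha=1-(d+2)/p$. Points are written
$z=(t,x)$, and $|z|_*=|t|^{1/2}+|x|$.

\item A \emph{cylinder} is a set $\Z=[t_0,t_1)\times\mathcal O$ with $\mathcal O$
bounded and open. Its parabolic boundary is $\partial\Z=\bar\Z\setminus\Z$. We
write $Q_\rho(z)=[t,t+\rho^2)\times B_\rho(x)$.

\item $\W(\Z)$ consists of the functions $v$ with $v,v_t,v_x,v_{xx}\in L^p(\Z)$.
The word ``local'' refers to compact subsets of $\Z$, which may meet $\{t=t_0\}$.

\item For $\gamma\in(0,1)$, the norm $\|v\|_{\cC^{1,\gamma}(S)}$ is the supremum,
over distinct $z,z'\in S$, of
\[
|v(z)|+|v_x(z)|+\frac{|v_x(z')-v_x(z)|}{|z'-z|_*^{\gamma}}
+\frac{|v(z')-v(z)-v_x(z)\cdot(x'-x)|}{|z'-z|_*^{1+\gamma}}.
\]

\item Given $0<\lambda\le\Lambda$, Pucci's maximal operator on symmetric matrices
is $\cP^+(M)=\sup\{\tr(BM):\lambda I\le B\le\Lambda I\}$. For $K\ge0$ we set
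\[
\cM_Kv=v_t+\cP^+(v_{xx})+K|v_x|,
\]
so that $\cM_K(v-w)\ge\cM_Kv-\cM_Kw$.

\item The principal part of $F$ is $F_0(z,M)=F(z,0,0,M)-F(z,0,0,0)$, and
\[
\cL v=v_t+F(z,v,v_x,v_{xx}),\qquad \cL_0v=v_t+F_0(z,v_{xx}).
\]
\end{itemize}
Relations that involve weak derivatives are understood to hold a.e.

\subsection{Solution concepts and definitions}

We use the two solution concepts of DS. The obstacle will always be continuous.

\begin{definition}
An \emph{$L^p$-solution} of \eqref{eq:obstacle} is a function
$u\in\Wloc(\Y)\cap\cC^0(\bar\Y)$ that equals $b$ on $\partial\Y$ and satisfies the
equation a.e. The last requirement means that $u\ge g$ and $\cL u\le0$ on $\Y$,
and that $\cL u=0$ on $\{u>g\}$.
\end{definition}

\begin{definition}\label{def:viscosity}
A \emph{viscosity solution} of \eqref{eq:obstacle} is a function
$u\in\cC^0(\bar\Y)$ that equals $b$ on $\partial\Y$ and has the following
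property. For all $z_0\in\Y$ and $\varphi\in\Wloc(\Y)$, the function
\[
\max\{\varphi_t+F(z,u,\varphi_x,\varphi_{xx}),\ g-u\}
\]
has essential upper limit $\ge0$ at $z_0$ if $u-\varphi$ has a maximum at $z_0$,
and essential lower limit $\le0$ at $z_0$ if $u-\varphi$ has a minimum at $z_0$.
\end{definition}

\section{Main Result}\label{sec:main}

Assumptions \ref{a:domain}--\ref{a:monotone} are those of DS, numbered as they are
there. The first three describe the data.

\begin{assumption}\label{a:domain}
$\X$ has a Lipschitz boundary.
\end{assumption}

\begin{assumption}\label{a:b}
$b\in\cC^0(\bar\Y)$.
\end{assumption}

\begin{assumption}\label{a:g}
$g=\sup_{a\in A}g^a$, with $\sup_a\|g^a\|_{\W(\Y)}<\infty$ and $g^a\le b$ on
$\partial\Y$. The space $A$ is separable, and $a\mapsto g^a\in\cC^0(\bar\Y)$ is
continuous.
\end{assumption}

By Morrey's inequality on the Lipschitz set $(0,T)\times\X$, such a family is
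bounded and equicontinuous on $\bar\Y$. In particular, $g\in\cC^0(\bar\Y)$. The
other five assumptions concern the measurable function $F$.

\begin{assumption}\label{a:structure}
There are $0<\lambda\le\Lambda$, $R>0$, and moduli of continuity
$\omega_1,\omega_2$ with $\omega_1(\xi)+\omega_2(\xi')\le R(1+\xi+\xi')$ such that,
for a.e.\ $z$ and all values of the other arguments,
\[
F(z,r,q,M)-F(z,r',q',M')\le\cP^+(M-M')+\omega_1(|r-r'|)+\omega_2(|q-q'|).
\]
\end{assumption}

The matching lower bound in DS follows by exchanging the two sets of arguments.

\begin{assumption}\label{a:convex}
$F_0(z,\cdot)$ is convex for every $z$.
\end{assumption}

\begin{assumption}\label{a:vmo}
Let $F_Q(M)$ be the average of $F_0(\cdot,M)$ over $Q$, and let
\[
\eta_F(\delta)=\sup_Q\frac1{|Q|}\int_Q\sup_{M\ne0}
\frac{|F_0(z,M)-F_Q(M)|}{\|M\|}\,dz,
\]
where $Q$ ranges over the cylinders $Q_\rho(z_0)\subset\Y$ with $|Q|\le\delta$. Then
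$\eta_F(\delta)\to0$ as $\delta\to0$.\footnote{DS leave the shape of $Q$ implicit.
We take parabolic cylinders, as in the results of Krylov on which they rely. They
also write $F(z,0,0,M)$ in place of $F_0(z,M)$. Letting $M\to0$ shows that their
modulus equals ours whenever theirs is finite.}
\end{assumption}

\begin{assumption}\label{a:growth}
$|F(z,0,0,0)|\le G(z)$ for some $G\in L^p(\Y)$.
\end{assumption}

\begin{assumption}\label{a:monotone}
For some $\kappa>0$, $F(z,r,q,M)-\kappa r$ is strictly decreasing in $r$.
\end{assumption}

DS claim that, under Assumptions \ref{a:domain}--\ref{a:growth}, there is an
$L^p$-solution such that, for every compact $\Y'\subset\Y$,
\begin{equation}\label{eq:claimed}
\|u\|_{\W(\Y')}\le CN,\qquad
N:=1+\sup_{a\in A}\|g^a\|_{\W(\Y)}+\|G\|_{L^p(\Y)}+\|b\|_{L^\infty(\Y)},
\end{equation}
with $C$ independent of the obstacle. To obtain a true statement, we replace
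Assumption~\ref{a:g} by the following condition.

\begin{assumptionstar}
$g\in\cC^0(\bar\Y)$ and $g\le b$ on $\partial\Y$. On $\Y$, $g=\sup_{a\in A}g^a$ with
$g^a\in\Wloc(\Y)$, and there is a nonnegative $h\in L^p(\Y)$ such that
\[
\cL_0g^a\ge-h\quad\text{for every }a\in A.
\]
\end{assumptionstar}

Here $A$ is an arbitrary set, and no norm of $g^a$ needs to be bounded. For
example, if $g$ is a convex function of $x$, one can take its supporting affine
functions and $h=0$. This is so even when the gradient of $g$ blows up at the
boundary.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{a:domain}, \ref{a:b}, 3*, and
\ref{a:structure}--\ref{a:growth}, problem \eqref{eq:obstacle} has an
$L^p$-solution $u$ such that, for every compact $\Y'\subset\Y$,
\begin{equation}\label{eq:estimate}
\|u\|_{\W(\Y')}\le
C\left(1+\|h\|_{L^p(\Y)}+\|G\|_{L^p(\Y)}+\|b\|_{L^\infty(\Y)}\right),
\end{equation}
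where $C=C(d,p,\lambda,\Lambda,R,\eta_F,\diam\X,T,\dist(\Y',\partial\Y))$. Under
Assumption~\ref{a:monotone}, there is no other $L^p$-solution.
\end{theorem}

In particular, the theorem of DS holds with the supremum inside the norm.

\begin{corollary}\label{cor:dominated}
Let Assumptions \ref{a:domain}--\ref{a:growth} hold, and suppose that some
$\Gamma\in L^p(\Y)$ satisfies $|g^a_t|+\|g^a_{xx}\|\le\Gamma$ for every $a$. Then the
conclusions of Theorem~\ref{thm:main} hold with $\Gamma$ in place of $h$. If $A$ is
finite, such a $\Gamma$ exists, and \eqref{eq:claimed} holds with $C|A|^{1/p}$ in
place of $C$.
\end{corollary}

\begin{proof}
Assumption 3* holds with $h=C(d,\Lambda)\Gamma$. For finite $A$, take
$\Gamma^p=\sum_a(|g^a_t|+\|g^a_{xx}\|)^p$.
\end{proof}

The second theorem keeps the hypotheses of DS unchanged.

\begin{theorem}\label{thm:holder}
Under Assumptions \ref{a:domain}--\ref{a:growth}, problem \eqref{eq:obstacle} has a
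viscosity solution $u$ such that, for every compact $\Y'\subset\Y$,
\begin{equation}\label{eq:holder}
\|u\|_{\cC^{1,\alpha}(\Y')}\le CN,
\end{equation}
where $C=C(d,p,\lambda,\Lambda,R,\eta_F,\X,T,\dist(\Y',\partial\Y))$. On
$\Y\cap\{u>g\}$, the function $u$ is locally in $\W$ and $\cL u=0$. Under
Assumption~\ref{a:monotone}, there is no other viscosity solution.
\end{theorem}

\section{Counterexample: Bounded Norms Are Not Enough}\label{sec:counter}

\begin{proposition}\label{prop:counter}
Let $d\ge1$, $p>d+2$, $\X=(0,1)^d$, and $F(z,r,q,M)=\tr M$. There are data
satisfying Assumptions \ref{a:domain}--\ref{a:monotone} for which
\eqref{eq:obstacle} has no $L^p$-solution. Moreover, \eqref{eq:claimed} fails for
finite families if $C$ is required to be independent of the family.
\end{proposition}

\begin{proof}
Assumptions \ref{a:structure}--\ref{a:monotone} hold with $\lambda=\Lambda=1$. Fix
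$\sigma\in(1-1/p,1)$. Let $\chi:[0,1]\to[0,1]$ be the Cantor function of the Cantor
set made of two copies of itself scaled by $2^{-1/\sigma}<1/2$. It is nondecreasing
and nonconstant, $\chi'=0$ a.e., and $|\chi(\xi)-\chi(\xi')|\le L|\xi-\xi'|^\sigma$
for some $L$. Put $\psi(\xi)=-\int_0^\xi\chi$ and, for $a\in[0,1]$,
\[
b(z)=\psi(x_1),\qquad \ell^a(z)=\psi(a)+\psi'(a)(x_1-a),\qquad
g^a(z)=\ell^a(z)-L|x_1-a|^{1+\sigma}.
\]
Since $\chi$ is not locally absolutely continuous on $(0,1)$, we have
$b\notin\Wloc(\Y)$. The H\"older bound on $\psi'$ and the concavity of $\psi$ give
\[
g^a\le b\le\ell^a,\quad\text{with equalities where }x_1=a.
\]
The only nonzero second derivative of $g^a$ is
$-L\sigma(1+\sigma)|x_1-a|^{\sigma-1}$, which is bounded in $L^p$ uniformly in $a$
because $(1-\sigma)p<1$. Also, $a\mapsto g^a$ is continuous into $\cC^0(\bar\Y)$.
Thus Assumption~\ref{a:g} holds for every nonempty $A\subset[0,1]$, and $N$ is
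bounded independently of $A$.

Let $u$ be an $L^p$-solution for such an $A$, and let $a\in[0,1]$. On $\{u>\ell^a\}$
we have $u>g$, so $u-\ell^a$ solves the backward heat equation there. Since
$u\le\ell^a$ on $\partial\Y$, the maximum principle (Fact~\ref{f:abp} below) gives
$u\le\ell^a$ on $\Y$. Taking the infimum over $a\in[0,1]$, we obtain
\[
\sup_{a\in A}g^a\le u\le b.
\]
For $A=[0,1]$ this forces $u=b\notin\Wloc(\Y)$, so there is no $L^p$-solution. For
$A=\{0,1/n,\dots,1\}$, the solutions exist by Corollary~\ref{cor:dominated}, and the
same inequalities show that they converge uniformly to $b$. If they satisfied
\eqref{eq:claimed} uniformly in $n$, weak compactness would give $b\in\Wloc(\Y)$.
\end{proof}

The step that fails in DS is the end of the induction in their Lemma~2. There, $u$
solves an equation whose right-hand side on the contact set is $\cL g^a(z)$,
evaluated at a maximizing index $a$ that varies with $z$. The $L^p$-norm of this
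function is bounded by $\|\max_a|\cL g^a|\|_{L^p}$, but their estimate requires a
bound by $\max_a\|\cL g^a\|_{L^p}$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Assumptions \ref{a:structure} and \ref{a:growth} give three inequalities that we use
repeatedly:
\begin{align}
|F(z,r,q,M)-F_0(z,M)|&\le G(z)+R(1+|r|+|q|),\label{eq:lower}\\
\cL_0v-\cL_0w&\le\cM_0(v-w),\label{eq:L0}\\
\cL v-\cL w&\le\cM_0(v-w)+\omega_1(|v-w|)+\omega_2(|v_x-w_x|).\label{eq:L}
\end{align}

\subsection{Equations without obstacle}

We quote four known results. For the first, see \citet[Lemma~II.3.3]{LSU}.

\begin{fact}[Embedding]\label{f:embed}
For $s\in(d+2,\infty)$, the space $W^{1,2,s}(Q_\rho(z))$ embeds continuously in
$\cC^{1,\gamma}(\bar Q_\rho(z))$, where $\gamma=1-(d+2)/s$.
\end{fact}

The second is the parabolic Aleksandrov estimate of \citet{Krylov76} and \citet{Tso},
applied to $e^{K(t-T)}w$. For the scaled form, see also \citet[Proposition~2.5]{KST}.

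\begin{fact}[Maximum principle]\label{f:abp}
Let $\Z\subset\Y$ be a cylinder, $f\in L^p(\Z)$, and
$w\in\Wloc(\Z)\cap\cC^0(\bar\Z)$. If $\cM_Kw+Kw\ge-f$ on $\{w>0\}$, then
\[
\sup_\Z w\le C\Big(\sup_{\partial\Z}w^++\|f\|_{L^p(\Z)}\Big),\qquad
C=C(d,p,\lambda,\Lambda,K,\diam\X,T).
\]
If $\Z=Q_\rho(z)$ with $\rho\le1$, then $\|f\|_{L^p(\Z)}$ may be replaced by
$\rho^{1+\alpha}\|f\|_{L^p(\Z)}$.
\end{fact}

The third belongs to the $L^p$-theory of \citet{CKS}; see Theorem~2.8 there. It also
follows from \citet[Theorem~4.5]{CKLS} and the interior regularity results of
\citet{CKS}. Lipschitz domains satisfy its hypothesis.

\begin{fact}[Barriers]\label{f:barrier}
Let $\X$ satisfy a uniform exterior cone condition. For all $K\ge0$, $f\in L^p(\Y)$,
and $\phi\in\cC^0(\partial\Y)$, there is $U\in\Wloc(\Y)\cap\cC^0(\bar\Y)$ with
$\cM_KU=-f$ on $\Y$ and $U=\phi$ on $\partial\Y$.
\end{fact}

The fourth consists of Theorem~1.9 and Lemma~3.4 of \citet{Krylov17}; see also
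\citet[Theorems 15.1.4 and 12.1.7]{Krylov18}.

\begin{fact}[Solvability and interior estimate]\label{f:krylov}
Let Assumptions \ref{a:structure}--\ref{a:vmo} hold. Let $s\in(d+2,\infty)$,
$K\ge0$, and $f\in L^s(\Y)$.
\begin{enumerate}
\item[(a)] Let $\Z=[t_0,t_1)\times\mathcal O$, with $\mathcal O$ smooth and
$\bar\Z\subset\Y$. Let $H(z,r,q,M)$ be measurable in $z$ and continuous in
$(r,q,M)$, with
\begin{gather*}
H(z,r,q,M)-H(z,r,q,M')\le\cP^+(M-M'),\\
|H(z,r,q,M)-F_0(z,M)|\le f(z)+K(|r|+|q|).
\end{gather*}
For every polynomial $\phi$, there is $v\in W^{1,2,s}(\Z)$ with
$v_t+H(z,v,v_x,v_{xx})=0$ on $\Z$ and $v=\phi$ on $\partial\Z$.

\item[(b)] Let $Q=Q_\rho(z_0)$, with $\rho\le1$ and $\bar Q_{2\rho}(z_0)\subset\Y$.
If $v\in W^{1,2,s}(Q)$ and $|\cL_0v|\le f+K|v_x|$, then
$\tilde v(t,x)=v(t_0+\rho^2t,x_0+\rho x)$ satisfies
\[
\|\tilde v\|_{W^{1,2,s}(Q_{1/2}(0))}\le
C\left(\|v\|_{L^\infty(Q)}+\rho^{2-(d+2)/s}\|f\|_{L^s(Q)}\right),
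\]
where $C=C(d,s,\lambda,\Lambda,K,\eta_F)$.
\end{enumerate}
\end{fact}

To match Krylov's hypotheses, take $F_0$ as his principal part and $\tau_0=0$. Outside
$\Y$, and on exceptional null sets, put $H=F_0=\lambda\tr M$. His comparison operator
$\bar F$ can be the average $F_{Q_\rho(z)}$, which is convex, uniformly elliptic, and
zero at $M=0$. His oscillation condition then follows from Assumption~\ref{a:vmo},
because $Q_\rho(z)\subset\Y$ and $|\mathcal O\cap B_\rho(x)|\ge|B_\rho(x)|/4$ for all
$z\in\Z$ once $\rho$ is small. In (b), rescaling to $\rho=1$ increases neither $K$ nor
$\eta_F$. His lemma bounds $\tilde v_{xx}$, and then interpolation and the
differential inequality bound $\tilde v_x$ and $\tilde v_t$.

We need one lemma, to pass to the limit. Call $z_0$ a Lebesgue point of $f\in L^p$ if
$\|f-f(z_0)\|_{L^p(Q_\rho(z_0))}=o(\rho^{(d+2)/p})$ as $\rho\to0$. By the
differentiation theorem for parabolic cylinders, almost every point is one.

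\begin{lemma}\label{lem:limit}
Let $Q=Q_r(z_0)\subset\Y$ and $f\in L^p(Q)$. Suppose that $w^n\in\W(Q)$ converges
uniformly to $w$ and that $\cM_0w^n\ge f-\varepsilon_n$, with constants
$\varepsilon_n\to0$. If $w\le w(z_0)$ on $Q$ and $z_0$ is a Lebesgue point of $f$, then
$f(z_0)\le0$. In particular, if $w=0$, then $f\le0$ a.e.\ on $Q$.
\end{lemma}

\begin{proof}
Suppose that $c=f(z_0)/(1+2d\Lambda)$ is positive. For small $\rho$, set
\[
v^n=w^n-w(z_0)+c\left(\rho^2-(t-t_0)-|x-x_0|^2\right).
\]
Then $\cM_0v^n\ge f-f(z_0)-\varepsilon_n$ on $Q_\rho(z_0)$, $v^n\le w^n-w$ on
$\partial Q_\rho(z_0)$, and $v^n(z_0)\to c\rho^2$. Applying Fact~\ref{f:abp} and
letting $n\to\infty$ gives
$c\rho^2\le C\rho^{1+\alpha}\|f-f(z_0)\|_{L^p(Q_\rho(z_0))}=o(\rho^2)$, a
contradiction. For the last claim, apply this on a small cylinder at each Lebesgue
point of $f$.
\end{proof}

\subsection{Existence, estimate, and uniqueness}

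\textbf{Step 1: Penalization.} Choose increasing smooth open sets $\X_n$ with
$\bar\X_n\subset\X$ and union $\X$, and times $T_n<T$ increasing to $T$. Let
$\Y_n=[0,T_n)\times\X_n$. Choose polynomials $b^n$ with
$0\le b^n-\max\{b,g\}\le1/n$ on $\bar\Y$. Since $\max\{b,g\}=b$ on $\partial\Y$,
uniform continuity gives $\sup_{\partial\Y_n}|b^n-b|\to0$.

Let $\beta:\R\to[0,1]$ be continuous, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Put $f=h+G+R$. By \eqref{eq:lower} and Fact~\ref{f:krylov}(a), there is
$u^n\in\W(\Y_n)$ such that
\begin{equation}\label{eq:penalized}
\cL u^n=-\beta\big(n(u^n-g)\big)\big(f+R|u^n|+R|u^n_x|\big)\ \text{ on }\Y_n,
\qquad u^n=b^n\ \text{ on }\partial\Y_n.
\end{equation}

\medskip\noindent
\textbf{Step 2: $u^n$ lies above the obstacle.} Fix $a\in A$. On $\{g^a>u^n\}$ the
factor $\beta$ equals $1$, so \eqref{eq:lower} and \eqref{eq:penalized} give
\[
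\cL_0u^n\le\cL u^n+G+R(1+|u^n|+|u^n_x|)=-h\le\cL_0g^a.
\]
By \eqref{eq:L0}, $\cM_0(g^a-u^n)\ge0$ on that set. Since $g^a\le u^n$ on
$\partial\Y_n$, Fact~\ref{f:abp} gives $g^a\le u^n$ on $\Y_n$. As $a$ was arbitrary,
$g\le u^n$.

\medskip\noindent
\textbf{Step 3: Compactness and boundary values.} Let $K=2R$. By \eqref{eq:lower},
\eqref{eq:penalized}, and \eqref{eq:L0},
\begin{equation}\label{eq:twosided}
|\cL_0u^n|\le2f+K|u^n|+K|u^n_x|,\qquad\text{hence}\qquad
\cM_K(\pm u^n)\ge-2f-K|u^n|.
\end{equation}
Fact~\ref{f:abp}, applied to $\pm u^n$, gives for large $n$
\[
\|u^n\|_{L^\infty(\Y_n)}\le m:=C\left(1+\|b\|_{L^\infty(\Y)}+\|f\|_{L^p(\Y)}\right).
\]
A compact set $\Y'\subset\Y$ is covered by cylinders $Q_{\rho/2}(z_i)$ with
$\bar Q_{2\rho}(z_i)\subset\Y$, whose radius and number depend only on $d$, $\diam\X$,
$T$, and $\dist(\Y',\partial\Y)$. For large $n$, Fact~\ref{f:krylov}(b) therefore
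bounds $\|u^n\|_{\W(\Y')}$ by the right-hand side of \eqref{eq:estimate}. By
Fact~\ref{f:embed} and a diagonal argument, along a subsequence, $u^n\to u$ and
$u^n_x\to u_x$ locally uniformly, and $u^n\to u$ weakly in $\Wloc(\Y)$. The limit
satisfies \eqref{eq:estimate} and $u\ge g$.

By Fact~\ref{f:barrier}, there are $U^\pm$ with $\cM_KU^\pm=-2f-Km$ on $\Y$ and
$U^\pm=\pm b$ on $\partial\Y$. By \eqref{eq:twosided}, $\cM_K(\pm u^n-U^\pm)\ge0$, so
Fact~\ref{f:abp} gives
\[
\sup_{\Y_n}(\pm u^n-U^\pm)\le C\sup_{\partial\Y_n}|\pm b^n-U^\pm|\longrightarrow0.
\]
Thus $-U^-\le u\le U^+$, and $u$ extends continuously to $\bar\Y$ with $u=b$ on
$\partial\Y$.

\medskip\noindent
\textbf{Step 4: The equation.} Let $Q=Q_r(z_0)$ with $\bar Q\subset\Y$, and let
\[
\varepsilon_n=\omega_1\big(\|u-u^n\|_{L^\infty(Q)}\big)
+\omega_2\big(\|u_x-u^n_x\|_{L^\infty(Q)}\big)\longrightarrow0.
\]
Since $\cL u^n\le0$, \eqref{eq:L} gives $\cM_0(u-u^n)\ge\cL u-\varepsilon_n$. By
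Lemma~\ref{lem:limit}, $\cL u\le0$ on $Q$. If moreover $\bar Q\subset\{u>g\}$, then for
large $n$ we have $n(u^n-g)\ge1$, and so $\cL u^n=0$, on $Q$. Now \eqref{eq:L} gives
$\cM_0(u^n-u)\ge-\cL u-\varepsilon_n$, and Lemma~\ref{lem:limit} gives $\cL u\ge0$ on
$Q$. Hence $u$ is an $L^p$-solution.

\medskip\noindent
\textbf{Step 5: Uniqueness.} Let Assumption~\ref{a:monotone} hold, let $u$ and $v$ be
$L^p$-solutions, and let $\delta>0$. Since $\omega_2$ is continuous at $0$ and grows at
most linearly, there is $K\ge\kappa$ with $\omega_2(\xi)\le\delta+K\xi$ for all
$\xi\ge0$. On $\{u>v\}$ we have $u>g$, and therefore
\[
0\le\cL u-\cL v\le\cM_K(u-v)+\kappa(u-v)+\delta.
\]
Let $\zeta(t)=e^{(\kappa+1)(T-t)}$ and $w=u-v-\delta\zeta$. Then
$\cM_Kw+\kappa w\ge\delta(\zeta-1)\ge0$ on $\{w>0\}$, and $w<0$ on $\partial\Y$. By
Fact~\ref{f:abp}, $w\le0$. Letting $\delta\to0$ gives $u\le v$, and $u=v$ by symmetry.
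\qed

\section{Proof of Theorem~\ref{thm:holder}}\label{sec:holder}

In this section, Assumptions \ref{a:domain}--\ref{a:growth} hold and constants may
depend on $\X$. In contrast with an $L^p$ bound, a pointwise upper bound that holds for
each $g^a$ also holds for $g$. This yields an estimate that does not depend on the size
of $A$.

\subsection{A gradient estimate}

\begin{lemma}\label{lem:holder}
Every $L^p$-solution $u$ of \eqref{eq:obstacle} satisfies $\|u\|_{L^\infty(\Y)}\le CN$
and \eqref{eq:holder}.
\end{lemma}

\begin{proof}
By \eqref{eq:lower} and \eqref{eq:L0},
\begin{equation}\label{eq:onesided}
\cM_R(-u)\ge-G-R-R|u|\ \text{ on }\Y,\qquad
\cM_Ru\ge-G-R-R|u|\ \text{ on }\{u>g\}.
\end{equation}
Morrey's inequality gives $\|g\|_{L^\infty}\le CN$. Applying Fact~\ref{f:abp} to $-u$
and to $u-\|g\|_{L^\infty}$ yields $\|u\|_{L^\infty}\le CN$.

By \eqref{eq:lower}, we can write $\cL u=\cL_0u+\mu\cdot u_x+f$, with $\mu$ and $f$
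measurable, $|\mu|\le R$, and $\|f\|_{L^p}\le CN$. Set $\cL_1v=\cL_0v+\mu\cdot v_x$.
Then $\cL_1v-\cL_1w\le\cM_R(v-w)$, and $\|\cL_1g^a\|_{L^p}\le CN$ for every $a$. Choose
$\rho_0\le1$, depending only on $\dist(\Y',\partial\Y)$, such that
$\bar Q_{2\rho_0}(z_0)\subset\Y$ for all $z_0\in\Y'$. Fix $z_0\in\Y'$ and
$\rho\le\rho_0$, and write $Q_\rho=Q_\rho(z_0)$.

\medskip\noindent
\textbf{Step 1: Removing the obstacle.} By Fact~\ref{f:krylov}(a), there is
$v\in W^{1,2,2p}(Q_\rho)$ with $\cL_1v=0$ on $Q_\rho$ and $|v-u|\le\rho^2$ on
$\partial Q_\rho$. We have $\cM_R(g^a-v)\ge\cL_1g^a$, and $g^a-v\le\rho^2$ on
$\partial Q_\rho$. Fact~\ref{f:abp} gives $g^a\le v+C_1N\rho^{1+\alpha}$ for every $a$,
so $g$ obeys the same bound. Consequently, wherever $w=u-v-C_1N\rho^{1+\alpha}$ is
positive, we have $u>g$ and $\cM_Rw\ge\cL_1u=-f$. Also, $\cM_R(v-u)\ge-\cL_1u\ge f$ on
$Q_\rho$. Applying Fact~\ref{f:abp} to $w$ and to $v-u$, we obtain
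\begin{equation}\label{eq:close}
\|u-v\|_{L^\infty(Q_\rho)}\le CN\rho^{1+\alpha}.
\end{equation}

\medskip\noindent
\textbf{Step 2: Iteration.} With $\ell$ ranging over the affine functions of $x$, define
\[
E(\rho)=\min_\ell\left\{\|u-\ell\|_{L^\infty(Q_\rho)}+\rho^2|\ell_x|\right\}.
\]
Let $\ell$ attain the minimum, and put $D=E(\rho)+N\rho^{1+\alpha}$ and
$\gamma=1-(d+2)/(2p)>\alpha$. The function $V=v-\ell$ satisfies
$|\cL_0V|\le R|\ell_x|+R|V_x|$ and, by \eqref{eq:close}, $|V|\le CD$. Facts
\ref{f:krylov}(b) and \ref{f:embed}, with $s=2p$, give
$\|\tilde V\|_{\cC^{1,\gamma}(Q_{1/2}(0))}\le CD$. Hence the tangent $\ell'$ to
$v(t_0,\cdot)$ at $x_0$ satisfies, for $\theta\le1/2$,
\[
\|v-\ell'\|_{L^\infty(Q_{\theta\rho})}\le C\theta^{1+\gamma}D,\qquad
\rho^2|\ell'_x|\le CD.
\]
Together with \eqref{eq:close}, this gives
$E(\theta\rho)\le C_2\theta^{1+\gamma}E(\rho)+C_2N\rho^{1+\alpha}$. Fix $\theta$ with
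$C_2\theta^{\gamma-\alpha}\le1/2$. Then $J(\rho)=\rho^{-1-\alpha}E(\rho)$ satisfies
$J(\theta\rho)\le J(\rho)/2+CN$. Taking $\ell=0$ shows that $J\le CN$ on
$[\theta\rho_0,\rho_0]$. Therefore $J\le CN$ on $(0,\rho_0]$.

\medskip\noindent
\textbf{Step 3: Conclusion.} The minimizers at radii $\rho$ and $\rho/2$ differ by at
most $CN\rho^{1+\alpha}$ at $x_0$, and their slopes differ by at most $CN\rho^\alpha$.
Summing over dyadic radii shows that they converge to the tangent $\ell^{z_0}$ to
$u(t_0,\cdot)$ at $x_0$, that $|u_x(z_0)|\le CN$, and that
$|u-\ell^{z_0}|\le CN\rho^{1+\alpha}$ on $Q_\rho(z_0)$. Now let $z_0,z_1\in\Y'$, with
$t_0\le t_1$ and $\rho=|z_1-z_0|_*\le\rho_0/2$. Then
$Q_\rho(z_1)\subset Q_{2\rho}(z_0)$, so $|\ell^{z_0}-\ell^{z_1}|\le CN\rho^{1+\alpha}$
on $\bar B_\rho(x_1)$. This ball contains $x_0$ and $x_1$, so both quotients in the
$\cC^{1,\alpha}$-norm are at most $CN$. For more distant points, the bounds on $u$ and
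$u_x$ suffice.
\end{proof}

\subsection{Passage to the limit}

Since the family $\{g^a\}$ is precompact in $\cC^0(\bar\Y)$, there are maxima $g_n$ of
finite subfamilies with $g_n\to g$ uniformly. By Corollary~\ref{cor:dominated}, the
problem with obstacle $g_n$ has an $L^p$-solution $u^n$. By Lemma~\ref{lem:holder},
along a subsequence, $u^n\to u$ and $u^n_x\to u_x$ locally uniformly on $\Y$. The limit
satisfies $u\ge g$ and \eqref{eq:holder}. On each compact subset of $\{u>g\}$,
$\cL u^n=0$ for large $n$. Fact~\ref{f:krylov}(b) and Step~4 of
Section~\ref{sec:proof} then show that $u$ is locally in $\W$ on $\{u>g\}$, and that
$\cL u=0$ there.

\medskip\noindent
\textbf{Boundary values.} Put $f=G+R+R\sup_n\|u^n\|_{L^\infty}$. Given $\varepsilon>0$,
choose a polynomial $\phi$ with $0\le\phi-\max\{b,g\}\le\varepsilon$ on $\bar\Y$. By
Fact~\ref{f:barrier}, there are solutions of
\[
\cM_RU^-=-f,\qquad \cM_RU^+=-f-|\cM_R\phi|,
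\]
with boundary values $-b$ and $\phi$, respectively. Fact~\ref{f:abp} gives
$U^+\ge\phi\ge g$. Then \eqref{eq:onesided}, applied to $u^n$, and Fact~\ref{f:abp} give
$-U^-\le u^n\le U^+$. The same bounds hold for $u$. Since $\varepsilon$ is arbitrary,
$u$ extends continuously to $\bar\Y$ with $u=b$ on $\partial\Y$.

\medskip\noindent
\textbf{Viscosity inequalities.} Let $u-\varphi$ have an extremum at $z_0\in\Y$, and
write $\Phi=\varphi_t+F(z,u,\varphi_x,\varphi_{xx})$. The gradients $u_x$ and
$\varphi_x$ are continuous and agree at $z_0$. Hence, for each $\delta>0$, if $r$ is
small and $n$ is large,
\[
\omega_1(|u^n-u|)+\omega_2(|u^n_x-\varphi_x|)\le\delta\quad\text{on }Q_r(z_0).
\]
Suppose that Definition~\ref{def:viscosity} fails at a maximum. Then, near $z_0$, we have
$u>g$ and $\Phi\le-2\delta$ for some $\delta>0$. For small $r$ and large $n$,
$\cL u^n=0$ on $Q_r(z_0)$, and Assumption~\ref{a:structure} gives
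$\cM_0(u^n-\varphi)\ge\delta$ there. Suppose instead that the definition fails at a
minimum. Since $u\ge g$, we then have $\Phi\ge2\delta$ near $z_0$ for some $\delta>0$,
and $\cL u^n\le0$ gives $\cM_0(\varphi-u^n)\ge\delta$ on $Q_r(z_0)$. Both cases
contradict Lemma~\ref{lem:limit}. Thus $u$ is a viscosity solution.

\medskip\noindent
\textbf{Uniqueness.} Let Assumption~\ref{a:monotone} hold, let $v$ be any viscosity
solution, and let $\zeta(t)=e^{(\kappa+1)(T-t)}$ as before.

Suppose that $m=\max_{\bar\Y}(v-u^n)/\zeta$ exceeds $\|g-g_n\|_{L^\infty}$. Then
$\varphi=u^n+m\zeta$ touches $v$ from above at some $z_0\in\Y$. Near $z_0$, we have
$v>g$ and $0<v-u^n\le m\zeta$, so
\[
\varphi_t+F(z,v,\varphi_x,\varphi_{xx})\le
\cL u^n-(\kappa+1)m\zeta+\kappa(v-u^n)\le-m.
\]
This contradicts Definition~\ref{def:viscosity}.

Suppose next that $m=\max_{\bar\Y}(u^n-v)/\zeta$ is positive. Then $\varphi=u^n-m\zeta$
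touches $v$ from below at some $z_0\in\Y$, and Definition~\ref{def:viscosity} gives
$v(z_0)\ge g(z_0)$. Near $z_0$, we therefore have $u^n>g_n$, $\cL u^n=0$, and
$0<u^n-v\le m\zeta$, so
\[
\varphi_t+F(z,v,\varphi_x,\varphi_{xx})\ge(\kappa+1)m\zeta-\kappa(u^n-v)\ge m.
\]
This is again a contradiction. Hence $0\le v-u^n\le\zeta\|g-g_n\|_{L^\infty}$ for every
$n$, and $v=\lim_nu^n=u$. \qed

\end{document}
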